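# The exact range of the Auscher–Martell good-λ theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The good-λ theorem of Auscher and Martell deduces $\|MF\|_{L^p(w)}\le C\|G\|_{L^p(w)}$ from a local $L^1+L^q$ splitting of $F$, for $p<q$ and $w\in RH_{(q/p)'}$. We show that the exponent $q$ self-improves to $q+ca^{-q}$, where $a$ is the constant in the hypothesis, and that this gain has the optimal order. We then determine all weights for which the theorem holds. For $p>1$ the answer is a testing condition on single cubes. For arbitrary function quasi-norms, including the weak-type norms and $p\le1$, it is a testing condition on families of cubes.

## 1. Introduction

Cubes in $\mathbb R^n$ are half-open and axis-parallel, $\ell(Q)$ is the side length, and $|x|$ is the maximum norm. We write $\langle f\rangle_Q$ for the average of $f$ on $Q$, and $\langle f\rangle_{q,Q}$ for its normalized $L^q$ norm. The uncentered maximal operator over cubes is $M$. A weight is any non-negative locally integrable function, and $w\in RH_r$ means $\langle w\rangle_{r,Q}\le C\langle w\rangle_Q$ for all $Q$.

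**Definition.** Let $1<q\le\infty$ and $a\ge1$. Let $0\le F\in L^1_{\rm loc}$, and let $G\ge0$ be measurable. We call $(F,G)$ a *$(q,a)$-pair* if for every cube $Q$ there are $G_Q,H_Q\ge0$ with $F\le G_Q+H_Q$ a.e. on $Q$ and
$$
\langle G_Q\rangle_Q\le\inf_QG,\qquad \langle H_Q\rangle_{q,Q}\le a\big(\inf_QMF+\inf_QG\big).
$$

A *function quasi-norm* $\|\cdot\|_X$ assigns a value in $[0,\infty]$ to each non-negative measurable function. It is homogeneous, monotone for the a.e. order, continuous along increasing sequences, and satisfies $\|f+g\|_X\le C_X(\|f\|_X+\|g\|_X)$. Examples are $L^p(w)$ and $L^{p,\infty}(w)$ for $0<p<\infty$.

We say that *the $(q,a)$-estimate holds in $X$* if there is $C$ such that
$$
\|MF\|_X\le C\|G\|_X \tag{1.1}
$$
for all $(q,a)$-pairs with $F\in L^1$ or $\|MF\|_X<\infty$.

### Previously known results

Auscher and Martell [AM, Theorem 3.1] proved that, for $w\in RH_{s'}$ with $1\le s<\infty$, large $K$ and small $\gamma$,
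$$
w\{MF>K\lambda,\ G\le\gamma\lambda\}\le C\big(K^{-q}+\gamma/K\big)^{1/s}\,w\{MF>\lambda\}. \tag{1.2}
$$
They deduced (1.1) in $L^p(w)$ and $L^{p,\infty}(w)$ for $0<p<q/s$, and also for $p=q/s<\infty$ when $s>1$. The alternative $F\in L^1$ is allowed there when $p\ge1$. Their statement has two further error terms, which for the norm inequalities can be absorbed into $G$ (see §2).

Unweighted forerunners are in [CP, ACDH, Sh], and a local refinement for $q=\infty$ is in [BKM]. Under additional hypotheses on an underlying operator, [BFP] obtains sharp constants for the weight classes of [AM]. Gehring's lemma [G] and its non-local versions [ABES] improve an exponent, but they start from a reverse Hölder inequality for $F$ itself. Here the error $G_Q$ is controlled only in $L^1$.

Necessary and sufficient conditions on $w$ are known for the Fefferman–Stein pair $(|f|,f^\#)$, for which $q=\infty$. For $\theta>0$, write $w\in C_p^\theta$ if
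$$
w(E)\le C\Big(\frac{|E|}{|Q|}\Big)^\theta\int_{\mathbb R^n}(M1_Q)^pw
\qquad\text{for all cubes }Q\text{ and measurable }E\subset Q. \tag{1.3}
$$
Muckenhoupt's class [Mu] is $C_p=\bigcup_{\theta>0}C_p^\theta$. Let $p>1$. Following Sawyer [Sa], Yabuta [Y] showed that $C_p$ is necessary and $C_{p+\varepsilon}$ is sufficient for the Fefferman–Stein inequality. Lerner characterized a weak-type version [L1] and gave a duality criterion in Banach function spaces [L2]. In October 2026, Lerner and Ombrosi [LO] proved Muckenhoupt's conjecture and showed that $C_p$ itself suffices for the Fefferman–Stein inequality.

To my knowledge, for finite $q$ neither an improvement of the exponent in (1.2) nor a characterization of the weights was known.

### New results

For $1<q<\infty$ put
$$
q_*=q+c\,a^{-q},
$$
where $c=c(n,q)>0$ is fixed in §3.

**Theorem A (self-improvement).** Let $1<q<\infty$, $1\le s<\infty$ and $w\in RH_{s'}$. Every $(q,a)$-pair satisfies
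$$
w\{MF>K\lambda,\ G\le\lambda\}\le CK^{-q_*/s}\,w\{MF>\lambda\}\qquad(\lambda>0,\ K\ge1), \tag{1.4}
$$
with $C=C(n,q,a,s,w)$. The $(q,a)$-estimate holds in $L^p(w)$ and $L^{p,\infty}(w)$ for all $0<p<q_*/s$.

Thus the term $\gamma/K$ in (1.2) can be deleted and the exponent raised. For $w=1$, the conclusion holds at $p=q$ and beyond.

**Theorem B (all weights).** Let $1<p<\infty$ and let $w$ be any weight.

1. Let $q<\infty$. The $(q,a)$-estimate holds in $L^p(w)$ for every $a$ if and only if $w\in C_p^\theta$ for every $0<\theta<p/q$. For a given $a$, a single $\theta>p/q_*$ suffices.
2. The $(\infty,a)$-estimate holds in $L^p(w)$ for every $a$ if and only if $w\in C_p$.

Part 2 extends the Fefferman–Stein theorem of [LO] to all $(\infty,a)$-pairs.

Part 1 goes beyond [AM] even for Muckenhoupt weights. If $w\in A_p$, the integral in (1.3) is comparable to $w(Q)$. For $1<p\le q$ the condition then becomes $w\in RH_r$ for all $r<(q/p)'$. For example, $|x|^{-\alpha}$ with $0<\alpha<n$ satisfies it exactly when $p\le q(1-\alpha/n)$. At equality this weight is not in $RH_{(q/p)'}$.

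For general $X$ we use a condition in the spirit of the $SC_p$ condition of [L1]. Say that $X$ satisfies $(T_\eta)$ if
$$
\Big\|\sum_jc_j1_{E_j}\Big\|_X\le C\delta^\eta\,\Big\|M\Big(\sum_jc_j1_{Q_j}\Big)\Big\|_X \tag{$T_\eta$}
$$
for all $0<\delta\le1$, all finite families of cubes $Q_j$, all $c_j\ge0$, and all pairwise disjoint measurable sets $E_j\subset Q_j$ with $|E_j|\le\delta|Q_j|$. Countable families are then allowed too, by passing to the limit.

**Theorem C (all function quasi-norms).**

1. Let $q<\infty$. The $(q,a)$-estimate holds in $X$ for every $a$ if and only if $(T_\eta)$ holds for every $0<\eta<1/q$. For a given $a$, a single $\eta>1/q_*$ suffices.
2. The $(\infty,a)$-estimate holds in $X$ for every $a$ if and only if $(T_\eta)$ holds for some $\eta>0$.

In §6 we show that the order $a^{-q}$ of the gain is optimal and that Theorem B fails for every $p\le1$. In §7 we improve the operator theorem of [AM].

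## 2. Preliminaries

Let $\mathcal D(Q)$ denote the dyadic subcubes of $Q$. We use dyadic lattices in the sense of [LN], so the ancestors of any cube eventually contain any given bounded set. By the three lattice theorem [LN], there are $3^n$ lattices such that every cube $Q$ lies in a cube $P$ of one of them with $\ell(P)\le6\ell(Q)$.

The operator $M$ has weak type $(1,1)$ with constant $3^n$, and the sets $\{Mf>t\}$ are open. If two cubes meet, the smaller lies in the triple of the larger. Hence
$$
Mf\le\max\big(M(f1_{3Q}),\,3^n\inf_QMf\big)\quad\text{on }Q. \tag{2.1}
$$
Together with the weak type, this gives (compare [L1, Lemma 3.1])
$$
|Q\cap\{Mf>t\}|\le 9^n\,t^{-1}|Q|\inf_QMf\qquad(t>0). \tag{2.2}
$$

In [AM] the bound for $H_Q$ is $a(MF(x)+MH_1(x)+H_2(\bar x))$ for all $x,\bar x\in Q$. By (2.2),
$$
\inf_Q(MF+MH_1)\le2\cdot9^n\big(\inf_QMF+\inf_QMH_1\big).
$$
So $(F,\,G+MH_1+H_2)$ is a $(q,2\cdot9^na)$-pair. Conversely, our pairs satisfy the hypotheses of [AM] with $H_1=0$ and $H_2=G$.

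The following lemma supplies the finiteness needed in absorption arguments.

**Lemma 2.1.** Suppose (1.1) holds, with a uniform constant, for all $(q,2^na)$-pairs with $\|\min(MF,1)\|_X<\infty$. Then the $(q,a)$-estimate holds in $X$.

*Proof.* We need only consider a $(q,a)$-pair with $0<I:=\|F\|_1<\infty$ and $\|G\|_X<\infty$.

Fix a bounded set $B$ with $\int_BF\ge I/2$. Let $Q=B_\rho:=[-\rho,\rho)^n$ contain $B$, and put $g=\inf_QG$. The weak type gives $\inf_QMF\le3^nI/|Q|$. By Hölder's inequality,
$$
I/2\le g|Q|+a\,(|B|/|Q|)^{1/q'}\,(3^nI+g|Q|).
$$
Hence there is $\rho_0>0$ such that
$$
G\ge c_nI\rho^{-n}\quad\text{on }B_\rho,\qquad \rho\ge\rho_0. \tag{2.3}
$$

For $\rho\ge\rho_0$ put $\psi(x)=(1-|x|/\rho)_+^n$ and $F_\rho=F\psi$. We claim that $(F_\rho,C_nG)$ is a $(q,2^na)$-pair. Only cubes $Q$ meeting $B_\rho$ matter. Write
$$
\ell=\ell(Q),\qquad g=\inf_QG,\qquad d=\sup_{x\in Q}(\rho-|x|)_+,\qquad \sigma=(d/\rho)^n=\sup_Q\psi .
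$$
By (2.3), $g\ge c_nI(\rho+\ell)^{-n}$.

If $\ell\ge\rho$ or $d\le4\ell$, then $\langle F_\rho\rangle_Q\le\sigma I\ell^{-n}\le C_ng$, and we use the splitting $F_\rho+0$.

Otherwise we use $\sigma G_Q+\sigma H_Q$. Let $P$ be a cube meeting $Q$. If $\ell(P)\le d/4$, then $\psi\ge2^{-n}\sigma$ on $P$. If $\ell(P)>d/4$, then $\sigma\langle F\rangle_P\le4^nI\rho^{-n}\le C_ng$. Thus $\sigma MF\le2^nMF_\rho+C_ng$ on $Q$, which proves the claim.

Since $F_\rho$ has compact support, (2.3) gives
$$
\min(MF_\rho,1)\le C_{\rho,F}(1+|x|)^{-n}\le C'_{\rho,F}\,G .
$$
The hypothesis therefore yields $\|MF_\rho\|_X\le C\|G\|_X$ with $C$ independent of $\rho$ and $F$. Finally, $MF_\rho\uparrow MF$ as $\rho\to\infty$. ∎

## 3. Proof of Theorem A

**Proposition 3.1.** Let $1<q<\infty$, let $(F,G)$ be a $(q,2^na)$-pair, and let $\lambda>0$. If $\inf_{3Q}MF\le\lambda$, then
$$
|\{x\in Q:MF>K\lambda,\ G\le\lambda\}|\le C(n,q,a)\,K^{-q_*}|Q|\qquad(K\ge1).
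$$

The usual proof of (1.2) applies the weak $(q,q)$ bound for $M$ at one level. We apply the strong bound to many levels at once, in the spirit of Gehring's lemma.

*Proof.* Put $Z=\{G\le\lambda\}$ and $\Omega_t=\{MF>t\}$. For $t\ge\lambda$, the maximal cubes of $\mathcal D(Q)$ contained in $\Omega_t$ partition $Q\cap\Omega_t$. Let $\mathcal W_t$ consist of those that meet $Z$, and put
$$
\phi(t)=\sum_{P\in\mathcal W_t}|P|.
$$
Then $|Q\cap\Omega_t\cap Z|\le\phi(t)\le|Q|$. For $t'\ge t$, each cube of $\mathcal W_{t'}$ lies in a cube of $\mathcal W_t$. Hence
$$
\phi(t')\le\sum_{P\in\mathcal W_t}|P\cap\Omega_{t'}|\le\phi(t). \tag{3.1}
$$

Fix $P\in\mathcal W_t$. We have $\inf_{3P}G\le\lambda$. We also have $\inf_{3P}MF\le t$. Indeed, this is assumed if $P=Q$, and otherwise the parent of $P$ lies in $3P$ and is not contained in $\Omega_t$. So $g=G_{3P}1_{3P}$ and $h=H_{3P}1_{3P}$ satisfy
$$
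\|g\|_1\le3^n\lambda|P|,\qquad \|h\|_q^q\le3^n(2^{n+1}at)^q|P|.
$$
For $i\ge2n$, (2.1) gives
$$
P\cap\Omega_{2^it}\subset\{Mg>2^{i-1}t\}\cup\{Mh>2^{i-1}t\}.
$$
Bounding the terms with $i<2n$ trivially, we obtain for every $N\ge1$
$$
\sum_{i=1}^N2^{iq}|P\cap\Omega_{2^it}|
\le C_{n,q}\Big(|P|+2^{Nq}\frac{\|g\|_1}{t}+\frac{\|Mh\|_q^q}{t^q}\Big).
$$
Use the $L^q$ boundedness of $M$, sum over $P$, and apply (3.1). This gives $B=B(n,q)\ge1$, independent of $N$, such that
$$
\sum_{i=1}^N2^{iq}\phi(2^it)\le Ba^q\phi(t)\qquad\text{for }t\ge t_0:=2^{Nq}\lambda. \tag{3.2}
$$

Take $N=\lceil2Ba^q\rceil$ and put $\Phi(t)=t^q\phi(t)$. By (3.2), for each $t\ge t_0$ there is $t'\in[2t,2^Nt]$ with $\Phi(t')\le\Phi(t)/2$. Iterating from $t_0$, we get a sequence with $2t_j\le t_{j+1}\le2^Nt_j$ and $\Phi(t_j)\le2^{-j}t_0^q|Q|$.

If $t_j\le t<t_{j+1}$, then $\Phi(t)\le2^{Nq}\Phi(t_j)$ by (3.1), and $2^{-j}\le2(t_0/t)^{1/N}$. Therefore
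$$
\phi(t)\le2^{Nq+1}(t_0/t)^{q+1/N}|Q|.
$$
This also holds trivially for $\lambda\le t<t_0$. Take $t=K\lambda$. Since $N\le3Ba^q$, the proposition follows with $c=1/(3B)$. ∎

*Proof of Theorem A.* We work with a $(q,2^na)$-pair and assume $w\not\equiv0$. For $E\subset Q$, Hölder's inequality gives $w(E)\le C(|E|/|Q|)^{1/s}w(Q)$. In particular $w(\mathbb R^n)=\infty$, so (1.4) is trivial if $\Omega_\lambda=\mathbb R^n$.

Otherwise, partition $\Omega_\lambda$ into maximal cubes $Q$ of a dyadic lattice. Each satisfies $\inf_{3Q}MF\le\lambda$. Apply Proposition 3.1 to each and sum. This proves (1.4).

Let $X=L^p(w)$ or $L^{p,\infty}(w)$. Using (1.4) for $0<\lambda<T$ gives
$$
\|\min(MF,KT)\|_X^p\le CK^{p-q_*/s}\|\min(MF,T)\|_X^p+K^p\|G\|_X^p.
$$
If $\|\min(MF,1)\|_X<\infty$, we fix $K$ large, absorb the first term on the right, and let $T\to\infty$. Lemma 2.1 finishes the proof. ∎

## 4. Proof of Theorem C

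### Sufficiency

An $(\infty,a)$-pair is a $(q,a)$-pair for every finite $q$, and $1/q_*<1/q$. So all the sufficiency statements reduce to one: if $q<\infty$ and $(T_\eta)$ holds with $\eta q_*>1$, then the $(q,a)$-estimate holds.

By Lemma 2.1, we may take a $(q,2^na)$-pair with $\|\min(MF,1)\|_X<\infty$. We may also assume $\inf MF=0$. Otherwise $\|1\|_X<\infty$, and $(T_\eta)$ with one very large cube gives $\|1_E\|_X=0$ for all bounded $E$. The quasi-norm then vanishes identically.

Put $a_1=2^na(9^n+1)$ and $\kappa=5^{-n}(2a_1)^{-q'}$. For $k\in\mathbb Z$ define
$$
U_k=\big\{M1_{\{F>2^{k-2}\}}>\kappa\big\}.
$$
This open set lies in $\{MF>\kappa2^{k-2}\}\ne\mathbb R^n$. It is therefore partitioned by the family $\mathcal Q_k$ of its maximal cubes in a fixed lattice.

**Claim 1.** $M\big(\sum_k2^k1_{U_k}\big)\le C_n\kappa^{-1}MF$.

Fix a cube $Q$ and put $m=\inf_QMF$. The terms with $2^{k-2}<3^nm/\kappa$ sum to at most $C_nm/\kappa$. For the other $k$ we have $3^n\inf_QM1_{\{F>2^{k-2}\}}\le\kappa$. So (2.1) and the weak type give
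$$
|Q\cap U_k|\le3^n\kappa^{-1}|3Q\cap\{F>2^{k-2}\}|.
$$
These terms contribute at most $C_n\kappa^{-1}\langle F\rangle_{3Q}\le C_nm/\kappa$ to the average over $Q$. This proves the claim.

**Claim 2.** If $MF(x)>2^k$ and $G(x)\le2^{k-2}$, then $x$ lies in some $Q\in\mathcal Q_k$, and $\inf_{3Q}MF\le9^n2^k$.

Put $\lambda=2^k$. The cubes $R\ni x$ with $\langle F\rangle_R>\lambda$ have bounded size, because $MF>3^{-n}\lambda$ on $3R$ and $\inf MF=0$. Choose one whose side length exceeds half the supremum.

If $P$ meets $R$ and $\ell(P)\ge\ell(R)$, then $x\in3P$, so $\langle F\rangle_{3P}\le\lambda$. Thus $\langle F\rangle_{3R}\le\lambda$, and $MF\le\max(M(F1_{3R}),3^n\lambda)$ on $R$. The weak type now gives $\inf_RMF\le9^n\lambda$.

Almost everywhere on $R$ we have $F\le\lambda/4+G_R+H_R1_{\{F>\lambda/4\}}$. Averaging and using Hölder's inequality,
$$
\lambda<\frac\lambda2+a_1\lambda\Big(\frac{|R\cap\{F>\lambda/4\}|}{|R|}\Big)^{1/q'}.
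$$
Hence $5R\subset U_k$. The lattice cube $Q'\ni x$ with $\ell(R)\le\ell(Q')<2\ell(R)$ lies in $5R$, so it lies in some $Q\in\mathcal Q_k$. Since $R\subset3Q'\subset3Q$, the claim follows.

Now fix $K\ge9^n$ and an integer $N$. Define the disjoint sets
$$
E_k=\{K2^k<MF\le K2^{k+1},\ G\le2^{k-2}\}\quad(k<N),\qquad
E_N=\{MF>K2^N,\ G\le2^{N-2}\}.
$$
The function $f_N=\min(MF,K2^N)$ satisfies
$$
f_N\le8KG+2K\sum_{k\le N}2^k1_{E_k}.
$$
By Claim 2, $E_k\subset U_k$. By Claim 2 and Proposition 3.1 at height $9^n2^k$,
$$
|E_k\cap Q|\le\delta|Q|\quad\text{for all }Q\in\mathcal Q_k,\qquad \delta=C(n,q,a)K^{-q_*}.
$$
We take $K$ so large that $\delta\le1$.

Apply $(T_\eta)$ to the sets $E_k\cap Q\subset Q$, for $k\le N$ and $Q\in\mathcal Q_k$, with coefficients $2^k$. By Claim 1,
$$
M\Big(\sum_{k\le N}2^k1_{U_k}\Big)\le\min(C\,MF,\,2^{N+1})\le Cf_N .
$$
Consequently
$$
\|f_N\|_X\le CK\|G\|_X+CK^{1-\eta q_*}\|f_N\|_X,
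$$
with $C$ independent of $K$ and $N$. Since $\|f_N\|_X<\infty$, we can fix $K$ large and absorb the last term. Letting $N\to\infty$ proves (1.1).

### Necessity

We test with powers of maximal functions, as in Coifman and Rochberg [CR]. Logarithms of maximal functions serve a similar purpose in [L1].

Let $0<\eta<1$, and let $c_j,E_j,Q_j,\delta$ be as in $(T_\eta)$. Put
$$
v_j=(\delta^{-1}M1_{E_j})^\eta,\qquad F=\sum_jc_jv_j1_{Q_j},\qquad u=\sum_jc_j1_{Q_j}.
$$
Then, almost everywhere,
$$
\delta^{-\eta}\sum_jc_j1_{E_j}\le F\le\delta^{-\eta}u. \tag{4.1}
$$
In particular $F\in L^1$. The weak type gives $\int_{Q_j}v_j\le3^n(1-\eta)^{-1}|Q_j|$.

Fix a cube $P$. Among the indices with $Q_j\cap P\ne\emptyset$, call $j$ *small* if $\ell(Q_j)\le\ell(P)$, and *large* otherwise. For small $j$ we have $Q_j\subset3P$, so
$$
\Big\langle\sum_{j\text{ small}}c_jv_j1_{Q_j}\Big\rangle_P\le\frac{9^n}{1-\eta}\langle u\rangle_{3P}\le\frac{9^n}{1-\eta}\inf_PMu. \tag{4.2}
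$$
For large $j$ put $b_j=\inf_{3P}v_j$. Since $|3P\cap Q_j|\ge|P|$,
$$
\sum_{j\text{ large}}c_jb_j\le3^n\langle F\rangle_{3P}\le3^n\inf_PMF. \tag{4.3}
$$
By (2.2), $|3P\cap\{v_j>t\}|\le9^n(b_j/t)^{1/\eta}|3P|$. Integration over $t>b_j$ gives
$$
\langle v_j^q\rangle_{3P}\le\frac{9^nb_j^q}{1-\eta q}\quad(\text{if }\eta q<1),\qquad
\langle v_j-b_j\rangle_{3P}\le\frac{9^n\eta}{1-\eta}\,b_j. \tag{4.4}
$$

*The case $q<\infty$.* Let $\eta<1/q$. Take $G_P$ and $H_P$ to be the parts of $F$ coming from the small and the large indices. By (4.2)–(4.4), $(F,\,9^n(1-\eta)^{-1}Mu)$ is a $(q,a_\eta)$-pair, where
$$
a_\eta=81^n(1-\eta q)^{-1/q}. \tag{4.5}
$$
By (4.1) and $F\le MF$ a.e., the $(q,a_\eta)$-estimate implies $(T_\eta)$.

*The case $q=\infty$.* Let $\eta\le1/2$. Take $H_P=\sum_{\rm large}c_jb_j$, and add $\sum_{\rm large}c_j(v_j-b_j)$ to the previous $G_P$. By (4.2)–(4.4), $(F,\,C_n(Mu+\eta MF))$ is an $(\infty,3^n)$-pair. Hence
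$$
\|MF\|_X\le C\|Mu\|_X+C\eta\|MF\|_X
$$
with $C$ independent of $\eta$. We may assume $\|Mu\|_X<\infty$, and then $\|MF\|_X<\infty$ by (4.1). For small $\eta$ we absorb the last term, and (4.1) gives $(T_\eta)$. ∎

## 5. Proof of Theorem B

Write $\tau(Q)=\int(M1_Q)^pw$.

**Proposition 5.1.** Let $1<p<\infty$ and $w\in C_p^\theta$ for some $\theta>0$. For every finite family of cubes $Q_j$ and all $c_j\ge0$,
$$
\sum_jc_j^p\,\tau(Q_j)\le C\int\Big(M\sum_jc_j1_{Q_j}\Big)^pw .
$$

Assume this for the moment. For disjoint $E_j\subset Q_j$ with $|E_j|\le\delta|Q_j|$, (1.3) gives
$$
\Big\|\sum_jc_j1_{E_j}\Big\|_{L^p(w)}^p\le C\delta^\theta\sum_jc_j^p\tau(Q_j).
$$
So $w\in C_p^\theta$ implies $(T_{\theta/p})$ for $L^p(w)$. Conversely, $(T_{\theta/p})$ for a single cube is (1.3). Theorem B therefore follows from Theorem C.

Proposition 5.1 can also be deduced from the main theorem of [LO] and the sparse domination of the vector-valued maximal operator [CLPR], and I do not claim it as new. Here is a direct proof in all dimensions. Like [LO], it discretizes the tails over finitely many lattices, telescopes and absorbs. It uses the strict superadditivity of $(\int_Qf)^p$ in place of their entropy estimates for $w$.

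Constants in this section depend only on $n$, $p$, $\theta$ and the constant in (1.3).

**Lemma 5.2.** Let $C_0\ge1$. Suppose numbers $\alpha_P\in[0,1]$, $P\in\mathcal D(Q)$, satisfy $\sum_{P\subset V}\alpha_P|P|\le C_0|V|$ for all $V\in\mathcal D(Q)$. Then
$$
\sum_P\alpha_Pw(P)\le CC_0\,\tau(Q).
$$
Moreover, there is a disjoint family $\mathcal B\subset\{P:\alpha_P>0\}$, of total measure at most $|Q|/4$, such that for every integer $L\ge0$
$$
\sum_P\alpha_Pw(P)\le CC_0\Big((L+1)w(Q)+4^{-\theta L}\sum_{R\in\mathcal B}\tau(R)\Big).
$$

*Proof.* For $V\in\mathcal D(Q)$, let $s(V)$ be the family of maximal $R\in\mathcal D(V)$ with $\sum_{R\subset P\subset V}\alpha_P>4C_0$. These cubes satisfy $R\ne V$ and $\alpha_R>0$. By Chebyshev's inequality their total measure is at most $|V|/4$.

Put $\mathcal B^0=\{Q\}$ and $\mathcal B^{k+1}=\bigcup_{V\in\mathcal B^k}s(V)$. Let $O_k$ be the union of the cubes of $\mathcal B^k$, and let $\mathcal B=\mathcal B^1$. By maximality,
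$$
\sum_P\alpha_P1_P\le4C_0\sum_{k\ge0}1_{O_k}.
$$
The first estimate follows from $|O_k|\le4^{-k}|Q|$ and (1.3). For the second, use $w(O_k)\le w(Q)$ when $k\le L$. When $k>L$, apply (1.3) in each $R\in\mathcal B$, where $|O_k\cap R|\le4^{1-k}|R|$. ∎

*Proof of Proposition 5.1.* Put $f=\sum_jc_j1_{Q_j}$, $d\mu=f\,dx$ and $J=\int(Mf)^pw$. We may assume $f\not\equiv0$ and $J<\infty$. Then every $\tau(Q)$ is finite, because $Mf\ge c_f(1+|x|)^{-n}$.

Call a finite indexed family of cubes $R$ with coefficients $c_R\ge0$ *admissible* if it satisfies the following two conditions.

* **(P1)** $\sum_{R\subset U}(c_R|R|)^p\le\mu(U)^p$ for every measurable set $U$.
* **(P2)** $\sum_{R\subset U,\ c_R\le\lambda}c_R^p|R|\le3\lambda^p|U|$ for every cube $U$ and every $\lambda\ge\langle f\rangle_U$.

The given family is admissible, since $\sum_{Q_j\subset U}c_j|Q_j|\le\mu(U)$. Let $Y$ be the supremum of $\sum_Rc_R^p\tau(R)$ over all admissible families. We prove $Y\le CJ$.

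**Step 1: discretizing the tails.** Fix an admissible family. We have $M1_R(x)\le C|R|(\ell(R)+\operatorname{dist}(x,R))^{-n}$. So the three lattice theorem gives
$$
(M1_R)^p\le C\sum_{\mathcal D}\ \sum_{P\in\mathcal D,\ P\supset R}(|R|/|P|)^p\,1_P,
$$
where $\mathcal D$ runs over the $3^n$ lattices. Therefore
$$
\sum_Rc_R^p\tau(R)\le C\sum_{\mathcal D}\sum_{P\in\mathcal D}\beta_Pw(P),
\qquad \beta_P:=|P|^{-p}\sum_{R\subset P}(c_R|R|)^p. \tag{5.1}
$$
By (P1), $\beta_P\le\langle f\rangle_P^p$. Now fix one lattice $\mathcal D$.

**Step 2: a Carleson estimate.** We claim that, for $Q\in\mathcal D$ and $\lambda>0$,
$$
\sum_{P\in\mathcal D(Q),\ \langle f\rangle_P\le\lambda}\beta_P|P|\le C\lambda^p|Q|. \tag{5.2}
$$
By passing to the maximal cubes in the sum, we may assume $\langle f\rangle_Q\le\lambda$.

Call the maximal $S\in\mathcal D(Q)$ with $\langle f\rangle_S>2\lambda$ stopping cubes. They have total measure at most $|Q|/2$ and satisfy $\langle f\rangle_S\le2^{n+1}\lambda$. Outside their union, $f\le2\lambda$ a.e. on $Q$. Consequently, if $U\subset Q$ lies in a cube $V$ and meets no stopping cube larger than $V$, then
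$$
\mu(U)\le2^{n+1}\lambda|3V|. \tag{5.3}
$$

Let $\mathcal C$ consist of the cubes of $\mathcal D(Q)$ not contained in a stopping cube. Then
$$
\sum_{P\in\mathcal C}\beta_P|P|=\sum_{R\subset Q}(c_R|R|)^p\sum_{P\in\mathcal C,\ P\supset R}|P|^{1-p}. \tag{5.4}
$$
The inner sum is dominated by a geometric series, since $p>1$. We split the cubes $R$ into two groups.

Suppose $R$ meets no stopping cube larger than itself. Then $c_R\le\langle f\rangle_R\le C\lambda$ by (P1) and (5.3), and the inner sum is at most $C|R|^{1-p}$. By (P2), these cubes contribute at most $C\lambda^p|Q|$.

Assign each remaining $R$ to a largest stopping cube $S$ that it meets. Then $R\subset3S$. By (5.3), the union $U_S$ of the cubes assigned to $S$ satisfies $\mu(U_S)\le C\lambda|S|$. Any $P\in\mathcal C$ containing such an $R$ meets $S$ and hence contains $S$. By (P1), these cubes contribute at most
$$
C\sum_S|S|^{1-p}\mu(U_S)^p\le C\lambda^p|Q|.
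$$

So (5.4) is at most $C\lambda^p|Q|$. The maximal cubes in (5.2) that are not in $\mathcal C$ have total measure at most $|Q|/2$. Repeating the argument in each of them and summing a geometric series proves (5.2).

**Step 3: $Y$ is finite.** Fix $Q_0\in\mathcal D$ containing the support of $f$. We have $\beta_P=0$ when $P$ is disjoint from $Q_0$. The averages of $f$ decrease geometrically along the ancestors of $Q_0$, so
$$
\sum_{P\supsetneq Q_0}\beta_Pw(P)\le\int\sum_{P\supsetneq Q_0}\langle f\rangle_P^p1_P\,w\le CJ. \tag{5.5}
$$
By (5.2) with $\lambda=\|f\|_\infty$ and Lemma 5.2, the cubes $P\subset Q_0$ contribute at most $C\|f\|_\infty^p\tau(Q_0)$. These bounds do not depend on the admissible family. By (5.1), $Y<\infty$.

**Step 4: principal cubes.** Construct a family $\mathcal P$ starting from $Q_0$. The children of $Q\in\mathcal P$ are the maximal $Q'\in\mathcal D(Q)$ with $\langle f\rangle_{Q'}>2\langle f\rangle_Q$. They occupy at most half of $Q$. Hence, for every measurable $U$,
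$$
\sum_{Q\in\mathcal P,\ Q\subset U}|Q|\le2|U|,\qquad\text{and}\qquad
\sum_{Q\in\mathcal P}\langle f\rangle_Q^pw(Q)\le2J. \tag{5.6}
$$
The second bound holds because the averages at least double from one generation to the next.

For $P\in\mathcal D(Q_0)$, let $\pi(P)$ be the smallest cube of $\mathcal P$ containing $P$. For $Q\in\mathcal P$ and $j\ge0$, put $\lambda=2^{1-j}\langle f\rangle_Q$ and
$$
\mathcal C_j(Q)=\{P:\ \pi(P)=Q,\ \lambda/2<\langle f\rangle_P\le\lambda\}.
$$
Each $P\subset Q_0$ with $\beta_P>0$ belongs to exactly one such family.

By (5.2), Lemma 5.2 applies to the numbers $\alpha_P=\lambda^{-p}\beta_P$ on $\mathcal C_j(Q)$, extended by zero. It gives a disjoint family $\mathcal B_j(Q)\subset\mathcal C_j(Q)$ of total measure at most $|Q|/4$. Using $L+j$ in place of $L$, we get
$$
\sum_{P\in\mathcal C_j(Q)}\beta_Pw(P)
\le C(L+j+1)2^{-jp}\langle f\rangle_Q^pw(Q)
+C4^{-\theta(L+j)}\sum_{R\in\mathcal B_j(Q)}\langle f\rangle_R^p\tau(R). \tag{5.7}
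$$

**Step 5: the new families are admissible.** Fix $j$ and put $\mathcal B_j=\bigcup_{Q\in\mathcal P}\mathcal B_j(Q)$.

For $Q\in\mathcal P$ let $b=\sum_{R\in\mathcal B_j(Q)}\mu(R)$. Then $b\le2\langle f\rangle_Q|Q|/4=\mu(Q)/2$. Each child $Q'$ of $Q$ in $\mathcal P$ either lies in a cube of $\mathcal B_j(Q)$ or is disjoint from all of them. Therefore
$$
\begin{aligned}
\Delta(Q):=\mu(Q)^p-\sum_{Q'}\mu(Q')^p
&\ge\mu(Q)^p-(\mu(Q)-b)^p-b^p\\
&\ge(2^p-2)\,b^p\ \ge\ (2^p-2)\sum_{R\in\mathcal B_j(Q)}\mu(R)^p.
\end{aligned} \tag{5.8}
$$
Here we used $(x+b)^p-x^p\ge(2^p-1)b^p$ for $x\ge b$.

Let $U$ be measurable. Telescoping below the maximal cubes of $\mathcal P$ contained in $U$ gives $\sum_{Q\in\mathcal P,\,Q\subset U}\Delta(Q)\le\mu(U)^p$.

The cubes $R\in\mathcal B_j$ with $R\subset U$ and $\pi(R)\not\subset U$ are pairwise disjoint. Indeed, if $R\subsetneq R'$ both lie in $\mathcal B_j$, then $\pi(R)\ne\pi(R')$, which forces $\pi(R)\subset R'$. Using (5.8) and (5.6) for the cubes with $\pi(R)\subset U$, we conclude that
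$$
\sum_{R\in\mathcal B_j,\ R\subset U}\mu(R)^p\le\Big(1+\frac1{2^p-2}\Big)\mu(U)^p,
\qquad
\sum_{R\in\mathcal B_j,\ R\subset U}|R|\le3|U|.
$$
So, for a suitable $\varepsilon_p>0$, every finite subfamily of $\mathcal B_j$ with coefficients $\varepsilon_p\langle f\rangle_R$ is admissible. Hence
$$
\sum_{R\in\mathcal B_j}\langle f\rangle_R^p\tau(R)\le CY .
$$

**Step 6: absorption.** Sum (5.7) over $Q$ and $j$, using (5.6) and Step 5. Add (5.5) and sum over the lattices. Taking the supremum in (5.1) gives
$$
Y\le C(L+1)J+C4^{-\theta L}Y .
$$
Since $Y<\infty$, a large fixed $L$ yields $Y\le CJ$. ∎

## 6. Sharpness

**Proposition 6.1.** Let $1<q<\infty$ and $a^q\ge2\cdot81^{nq}$. The $(q,a)$-estimate fails in unweighted $L^p$ whenever $q+2q\,81^{nq}a^{-q}<p<\infty$.

*Proof.* Put $x=(81^n/a)^q\le1/2$ and $\eta=(1-x)/q$. Then $a_\eta=a$ in (4.5), so the estimate implies $(T_\eta)$. For a single cube this reads $\delta^{1/p}\le C\delta^\eta$. Hence $p\le1/\eta\le q(1+2x)$. ∎

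The next result shows that, for $p\le1$, the families of cubes in Theorem C cannot be replaced by single cubes.

**Proposition 6.2.** Let $0<p\le1$ and $1<q\le\infty$. There is a weight $w\in C_p^\theta$ with $\theta>p/q$ such that the $(q,a)$-estimate fails in $L^p(w)$ for some $a$.

*Proof.* Choose $p/q<\theta<\alpha<\beta<p$. Let $Q_0=[0,1)^n$ and $w_0=(1+|x|)^{n(\theta-1)}$. For $E\subset Q$ we have $w_0(E)\le C(|E|/|Q|)^\theta w_0(Q)$. Indeed, either $w_0$ is comparable to a constant on $Q$, or $w_0(Q)\ge c|Q|^\theta$, while always $w_0(E)\le C|E|^\theta$.

Put $s_0=1$. For $k\ge1$ choose $s_k>0$ inductively, and set $h_k=ks_k^{\alpha-1}$, so that
$$
ks_k^{\alpha-\theta}\le2^{-k},\qquad s_k^\alpha\le\tfrac12s_{k-1}^\alpha,\qquad
\Big(1+\sum_{1\le i<k}h_i\Big)s_k^\beta\le s_k^\alpha .
$$
Tile $Q_0$ by cubes of side $\ell_k$, where $\log(1/\ell_k)\ge2^kh_k$. In each tile choose a subcube of relative measure $s_k$. In each such subcube choose a subset of relative measure $1/k$. Let $\Omega_k$ be the union of the subcubes and $E_k$ the union of the subsets. Define
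$$
w=w_0+\sum_{k\ge1}h_k1_{E_k}.
$$
This is a weight, because $h_k|E_k|=s_k^\alpha$.

To check (1.3), let $E\subset Q$, where we may assume that $Q$ meets $Q_0$. If $\ell(Q)\ge\ell_k$, then $|E_k\cap Q|\le3^ns_k\min(1,|Q|)$. Since $w_0(Q)\ge c\min(|Q|,|Q|^\theta)$,
$$
h_k|E\cap E_k|\le h_k|E|^\theta|E_k\cap Q|^{1-\theta}\le C2^{-k}(|E|/|Q|)^\theta w_0(Q).
$$
If $\ell(Q)<\ell_k$, then $p\le1$ gives $\int(M1_Q)^pw_0\ge c|Q|\log(1/\ell_k)$. So
$$
h_k|E|\le C2^{-k}\,\frac{|E|}{|Q|}\int(M1_Q)^pw_0 .
$$
Summing over $k$ proves $w\in C_p^\theta$.

On the other hand, the weak type gives $\int_{3Q_0}(M1_{\Omega_k})^p\le\int_{3Q_0}(M1_{\Omega_k})^\beta\le Cs_k^\beta$. Outside $3Q_0$ we have $M1_{\Omega_k}\le Cs_k|x|^{-n}$. Since $\theta<p$,
$$
\int(M1_{\Omega_k})^pw\le C\Big(1+\sum_{1\le i<k}h_i\Big)s_k^\beta+\sum_{i\ge k}s_i^\alpha\le Cs_k^\alpha\le Cw(E_k).
$$
Taking $\delta=1/k$ and letting $k\to\infty$ shows that $(T_\eta)$ fails for every $\eta>0$. Now apply Theorem C. ∎

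## 7. Singular non-integral operators

Write $M_rf=(M|f|^r)^{1/r}$.

**Corollary 7.1.** Let $1\le p_0<q_0<\infty$ and $C_0\ge1$, and let $\mathscr D\subset\mathscr E$ be vector spaces. Let $T:\mathscr E\to L^{p_0}$ be sublinear, let $S$ map $\mathscr D$ to measurable functions, and let $\mathcal A_r:\mathscr D\to\mathscr E$ for $r>0$. Suppose that for every $f\in\mathscr D$ and every ball $B$ of radius $r$,
$$
\langle T(I-\mathcal A_r)f\rangle_{p_0,B}\le C_0\inf_BM_{p_0}(Sf),\qquad
\langle T\mathcal A_rf\rangle_{q_0,B}\le C_0\inf_BM_{p_0}(Tf).
$$
There is $c'=c'(n,p_0,q_0)>0$ such that, with $q_1=q_0+c'C_0^{-q_0}$, the following hold for all $p_0<p<q_1$ and $f\in\mathscr D$.

1. If $w\in C_{p/p_0}^\theta$ for some $\theta>p/q_1$, then $\|Tf\|_{L^p(w)}\le C\|M_{p_0}(Sf)\|_{L^p(w)}$.
2. If $w\in A_{p/p_0}\cap RH_{(q_1/p)'}$, then $\|Tf\|_{L^p(w)}\le C\|Sf\|_{L^p(w)}$.

The hypotheses are those of [AM, Theorem 3.7], which gives part 2 with $q_0$ in place of $q_1$. So both the range of exponents and the class of weights increase, with no additional assumption.

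*Proof.* Put $F=|Tf|^{p_0}\in L^1$. Enclose each cube $Q$ in a ball of comparable size and radius $r$, and take
$$
G_Q=2^{p_0-1}|T(I-\mathcal A_r)f|^{p_0},\qquad H_Q=2^{p_0-1}|T\mathcal A_rf|^{p_0}.
$$
Then $(F,\,aM(|Sf|^{p_0}))$ is a $(q_0/p_0,a)$-pair with $a=C(n,p_0)C_0^{p_0}$. Theorem B with exponent $p/p_0$ gives part 1, with $q_1=p_0q_*$.

For part 2, Gehring's lemma gives $w\in RH_t$ for some $t>(q_1/p)'$. Hence $w\in C_{p/p_0}^{1/t'}$ with $1/t'>p/q_1$. Apply part 1, and then Muckenhoupt's theorem that $M$ is bounded on $L^{p/p_0}(w)$. ∎
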